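# Demixing temperature of weakly interacting binary Bose gases in optical lattices

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine the temperature at which an immiscible mixture of two equivalent bosonic species in an optical lattice becomes miscible. The derivation is rigorous and applies to the full quantum Bose-Hubbard model in the thermodynamic limit. The filling $n$ per species and the ratio $U_{12}/U>1$ of the on-site repulsions are arbitrary but fixed, and $U$ is small compared with the tunneling $J$. In two dimensions we obtain $k_BT_{\rm ch}=[1+o(1)]\,4\pi Jn/\ln(J/U)$, and the polarization of the coexisting phases tends to $1-T/T_{\rm ch}$. In higher dimensions $T_{\rm ch}$ tends to the condensation temperature of the ideal gas. The mean-field estimate $k_BT_{\rm ch}\approx nU_{12}$ therefore falls short by a diverging factor in this regime.

## I. Introduction

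Mixtures of ultracold bosons in optical lattices allow the competition between tunneling, repulsion and thermal motion to be studied with tunable parameters. One outcome of this competition is phase separation. At zero temperature, mean-field theory predicts that two condensates separate when $U_{12}^2>U_{11}U_{22}$ [1]. Heating restores the mixed state, and the question is which energy scale sets the temperature at which this happens.

Suthar and Angom [2] addressed this question for trapped quasi-two-dimensional lattice mixtures with 100 atoms of each species. From numerical solutions of the Hartree-Fock-Bogoliubov-Popov equations they inferred the characteristic temperature
$$k_BT_{\rm ch}\approx\sqrt{n_{1\max}n_{2\max}}\;U_{12},\tag{1}$$
where $n_{k\max}$ are the peak densities. Thermal remixing has also been seen in quantum Monte Carlo simulations of equivalent lattice species [3] and in classical-field simulations [4]. For uniform gases, Hartree-Fock and Popov theories describe the separated phase as a condensed majority together with a thermal minority [5–7], and models with infinite-range interactions can be solved exactly [8]. The path-integral simulations of Spada *et al.* [9] find such a partly polarized phase in three dimensions. They also find that the same approximate theories predict phase separation in a range where the simulations show none. A controlled determination of $T_{\rm ch}$ is therefore needed.

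On the rigorous side, demixing has been proved for the quantum Widom-Rowlinson gas with Boltzmann statistics at high activity [10], and Ising order for the easy-axis quantum ferromagnet at low temperature [11]. For a single dilute Bose gas there are upper bounds on the critical temperature [12], and a recent preprint establishes condensation at some positive temperature in three dimensions [13]. None of these results gives the demixing temperature of a Bose mixture with short-range interactions.

Here we prove matching upper and lower bounds on $T_{\rm ch}$ at weak coupling in every dimension $d\ge2$, and we find the composition of the coexisting phases. The main difficulty is to establish order at arbitrarily large distances, up to the transition, in a model for which reflection positivity is not available. We use two steps. A position-dependent beam splitter transfers large-deviation bounds from a small periodic system to the infinite one. World lines of the size of the healing length then join the locally polarized regions.

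Section II introduces the model, its cluster representation and two estimates. Section III states the result, derives it from these estimates and compares it with Eq. (1). Section IV concludes. The two estimates are proved in the Appendix.

## II. Theory and methods

### A. Bose-Hubbard model and measure of miscibility

On a periodic cubic lattice of side $L$ we consider
$$\hat H=J\sum_{k=1}^2\sum_{\langle xy\rangle}(\hat a_{kx}-\hat a_{ky})^\dagger(\hat a_{kx}-\hat a_{ky})+U\sum_xQ_x-\mu\hat N-h\hat S,\tag{2}$$
$$Q_x=\tfrac12\sum_kn_{kx}(n_{kx}-1)+\kappa\,n_{1x}n_{2x}.$$
Here $n_{kx}=\hat a^\dagger_{kx}\hat a_{kx}$, $N_x=n_{1x}+n_{2x}$, $\hat N=\sum_xN_x$ and $\hat S=\sum_x(n_{1x}-n_{2x})$. Thus $U_{11}=U_{22}=U>0$ and $U_{12}=\kappa U$ with $\kappa>1$. We write $\gamma=U_{12}-U$, and set $J=k_B=1$ and $\beta=1/T$ in the derivations.

Let $Z(\hat H)={\rm Tr}\,e^{-\beta\hat H}$. The pressure $p(\mu,h)=\lim_{L\to\infty}TL^{-d}\ln Z$ is convex and is even in $h$. Its Legendre transform is the free-energy density. We define the polarization $P$ as the largest number for which the free-energy density is constant between the fillings $(n,n)$ and $(n+nP,n-nP)$. If $P>0$, the balanced mixture separates into two phases of opposite polarization. The characteristic temperature is
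$$T_{\rm ch}=\sup\{T:P>0\}.$$

Choose $\mu$ with $\partial_\mu^-p(\mu,0)\le2n\le\partial_\mu^+p(\mu,0)$, and put $m_*(\mu)=\partial_h^+p(\mu,0)$. Then $2nP$ is the largest $m$ for which $(2n,m)$ is a subgradient of $p$ at $(\mu,0)$. Hence
$$\liminf_{\mu'\to\mu}m_*(\mu')\le2nP\le m_*(\mu).\tag{3}$$
For the first inequality, approach $\mu$ from both sides through points where $\partial_\mu p$ exists. Limits and convex combinations of subgradients are again subgradients.

Let $g_t(x,y)$ be the lattice heat kernel, with dispersion $e_q=2\sum_i(1-\cos q_i)$. The function $g_t(0,0)$ decreases with $t$, and $g_t(x,y)\le g_t(0,0)\le Ct^{-d/2}$ for $t\le L^2$. For $\mu<0$, one ideal species has pressure $p_0$ and
$$n_0(\mu)=\sum_{j\ge1}e^{\beta\mu j}g_{j\beta}(0,0),\qquad\chi_0=\partial_\mu n_0\le n_0\,(\beta+|\mu|^{-1}).\tag{4}$$
The inequality holds because every mode occupation is at most $1/(\beta|\mu|)$.

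We next define a reference temperature $T_*$ and a thermal density $\theta$. For $d=2$,
$$k_BT_*=\frac{4\pi Jn}{\ln(J/U)},\qquad\theta=\frac{nT}{T_*}.\tag{5}$$
For $d\ge3$, $\theta=n_0(0)$ on the infinite lattice, and $T_*$ is the temperature at which $\theta=n$. In both cases $\theta<n$ exactly when $T<T_*$. At fixed $T/T_*$, $a>0$ and $0<\alpha\le1$,
$$\lim_{U\to0}n_0(-aU^\alpha)=\begin{cases}\alpha\theta,&d=2,\\ \theta,&d\ge3.\end{cases}\tag{6}$$
For $d=2$ this follows from $\beta\to\infty$ and $4\pi t\,g_t(0,0)\to1$.

### B. Loop and cluster representation

The Feynman-Kac formula writes the gas as an ensemble of closed random walks, or loops [14]. A loop $\omega$ with $|\omega|=j$ particles has duration $j\beta$. The loop measure is
$$\mathsf m(d\omega)=\sum_{j\ge1}\frac{e^{\beta\mu j}}j\sum_x\mathsf P^{j\beta}_{xx}(d\omega),$$
where $\mathsf P^t_{xy}$ is the bridge measure of total mass $g_t(x,y)$.

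For $z=(x,\tau)$ with $0\le\tau<\beta$, let $n_\omega(z)$ count the visits of $\omega$ to $x$ at times equal to $\tau$ modulo $\beta$. With $\int dz=\sum_x\int_0^\beta d\tau$, define
$$I(\omega)=\tfrac12\int n_\omega(n_\omega-1)\,dz,\qquad I(\omega,f)=\int n_\omega f\,dz.$$
A loop or a set of loops in the second argument stands for its occupation function.

Each loop has a color $\sigma=\pm1$, which is its species, and a weight $e^{\beta h\sigma|\omega|-UI(\omega)}$. A pair with overlap $I=I(\omega,\omega')$ has the weight
$$e^{-U_{12}I}\left[1+\delta_{\sigma\sigma'}(e^{\gamma I}-1)\right].\tag{7}$$
Following Fortuin and Kasteleyn [15], as is done for classical mixtures [16], we expand these products and draw a *bond* whenever the second term is chosen. We denote the configuration of loops and bonds by $\eta$, and call its connected components *clusters*. A cluster $\mathcal C$ has a single color and contains $|\mathcal C|$ particles. Given $\eta$, the cluster colors are independent, with weights $e^{\pm\beta h|\mathcal C|}$.

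All interactions are repulsive. Adding a colored loop and summing over its bonds therefore multiplies the weight by at most $e^{\beta|h||\omega|}\mathsf m(d\omega)$. We refer to this as the insertion bound.

### C. Coarse graining on the healing length

To study the separated phase, we let $U\to0$ at fixed $T/T_*$, with
$$\mu/U\to\nu,\qquad\rho:=\nu-(2+\kappa)\theta>0,\qquad|h|\le U^2.\tag{8}$$
The healing length and the interaction energy of a healing volume, in units of $T$, are represented by
$$\xi=\lceil U^{-1/2}\rceil,\qquad M=\beta U\xi^d.$$
In every dimension $d\ge2$ we have $M\to\infty$, $M/\xi^d\to0$ and $\beta=O(\ln\xi)$.

We divide the lattice into cubic *cells* $b$ of side $\xi$. A *link* $\ell$ is a pair of cells that share a face. A *block* $D$ is a cube of $K^d$ cells, with $K$ even. Adding one or two surrounding layers of cells gives the cubes $D'$ and $D''$. We write $[f]_b$ for the average of $f$ over a cell, and $\overline{[f]}_b$ for its further average over $\tau$.

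We fix $0<\epsilon<\min(\rho/18,1/4)$, then take $K$ large, and then $U$ small. The side $L$ is any multiple of $2K\xi$. Positive constants $c$, $C$ and $\delta$ may depend on $\epsilon$ and the fixed physical parameters, but not on $K$, $U$ or $L$.

The candidate phases have the fillings $v^+=(\theta+\rho,\theta)$ and $v^-=(\theta,\theta+\rho)$. A link is *pure* if, for one choice of sign, $|\overline{[n_k]}_b-v^\pm_k|\le3\epsilon$ for both species and both cells. Put $E_b=\overline{[N^2]}_b$ and
$$Y_D=\#\{\text{impure links in }D\}+\sum_{b\subset D'}(E_b-C_0)_+,$$
where $u_\pm=\max(\pm u,0)$ and $C_0$ is a constant fixed in Appendix B.

The first estimate says that defects occupy only a surface-sized part of a block. Call a family $\mathcal F$ of blocks *separated* if the cubes $D''$ are disjoint. For every separated family,
$$\mathbb E\exp\Big(\delta M\sum_{D\in\mathcal F}Y_D\Big)\le\exp\big(CK^{d-1}M|\mathcal F|\big).\tag{9}$$

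The second estimate concerns loops of the size of a cell. Let $j_0=\lceil\xi^2/\beta\rceil$, and call $\omega$ a *probe* if $3j_0\le|\omega|<4j_0$. Let $\Gamma$ be a rectangular box with sides of at most $r$ cells, and let $b,b'$ be cells of $\Gamma$ outside its outermost layer. Suppose that $0\le f,f'\le N$, that $\overline{[N^2]}\le R$ in every cell of $\Gamma$, and that $\overline{[f]}_b,\overline{[f']}_{b'}\ge\rho/2$. Then
$$\int_{\text{probes in }\Gamma}\mathsf m(d\omega)\,\gamma^2I(\omega,f)I(\omega,f')\,e^{-UI(\omega)-U_{12}I(\omega,N)}\ge c(r,R)>0.\tag{10}$$

## III. Results and discussions

Our result is as follows. The thermodynamic limit is always taken first, at fixed $U>0$.

**Theorem.** *Fix $d\ge2$, $n>0$ and $U_{12}/U>1$.*

*(i) For every $\epsilon>0$ and all sufficiently small $U/J$, we have $P=0$ at every $T\ge(1+\epsilon)T_*$.*

*(ii) For fixed $T/T_*\in(0,1)$, we have $P\to1-\theta/n>0$ as $U/J\to0$.*

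*Consequently $T_{\rm ch}/T_*\to1$. In two dimensions,*
$$k_BT_{\rm ch}=[1+o(1)]\,\frac{4\pi Jn}{\ln(J/U)},\qquad P=1-\frac T{T_{\rm ch}}+o(1).\tag{11}$$

### A. Miscible domain

For $h>0$, the cluster representation gives
$$\langle\hat S\rangle=\mathbb E\sum_{\mathcal C}|\mathcal C|\tanh(\beta h|\mathcal C|)\le\beta h\,\mathbb E\sum_{\mathcal C}|\mathcal C|^2 .$$
Two loops of a cluster are joined by a chain of distinct bonded loops $\omega_0,\dots,\omega_k$. We sum over such chains, as in Fisher's bound for the Ising model [17]. A chain has two possible colors, and each of its bonds has weight at most $\gamma I$. By the insertion bound, chains with $k$ bonds contribute to $\mathbb E\sum|\mathcal C|^2$ at most
$$2\int\prod_{i=0}^k\mathsf m(d\omega_i)\,|\omega_0||\omega_k|\prod_{i=1}^k\gamma I(\omega_{i-1},\omega_i)=2TL^d\chi_0\,(\gamma\chi_0)^k .$$
Here $\mathsf m$ and $\chi_0$ are taken at $\mu+h<0$, and we used $\int\mathsf m(d\omega)|\omega|n_\omega(z)=T\chi_0$. Thus $\langle\hat S\rangle/L^d\le2h\chi_0/(1-\gamma\chi_0)$ whenever $\gamma\chi_0<1$. Letting $L\to\infty$ and then $h\to0$ gives, at any coupling,
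$$m_*(\mu)=0\quad\text{if}\quad\mu<0\ \text{ and }\ (U_{12}-U)\chi_0(\mu)<1.\tag{12}$$

Now let $T\ge(1+\epsilon)T_*$. By Eq. (6), and because $n_0$ increases with $T$, there are fixed numbers $\alpha<1$ and $n''>n'>n$ with $n_0(-U^\alpha)>n''$ for small $U$. Define $\mu'<\mu''<-U^\alpha$ by $n_0(\mu')=n'$ and $n_0(\mu'')=n''$. By Eq. (4), $U\chi_0(\mu'')\to0$ uniformly in $T$.

Repulsion gives $p(\mu',0)\le2p_0(\mu')$. The ideal gas as a trial state gives $p(\mu'',0)\ge2p_0(\mu'')-(2+\kappa)Un''^2$. Since $\mu''-\mu'\ge(n''-n')/\chi_0(\mu'')$,
$$\frac{p(\mu'',0)-p(\mu',0)}{\mu''-\mu'}\ge2n'-\frac{(2+\kappa)n''^2}{n''-n'}\,U\chi_0(\mu'')>2n .$$
The chemical potential of the mixture therefore lies below $\mu''$. As $\chi_0$ is increasing, Eqs. (12) and (3) prove part (i).

### B. Immiscible domain

We show that along every sequence satisfying Eq. (8),
$$\partial_\mu^\pm p(\mu,0)\to2\theta+\rho,\qquad m_*(\mu)\to\rho.\tag{13}$$
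This implies part (ii). Indeed, the first limit and monotonicity in $\mu$ show that the chemical potential at filling $n>\theta$ satisfies Eq. (8) with $\rho=2(n-\theta)$. The second limit holds for every sequence, so it is uniform over $|\mu'-\mu|\le U^2$. Equation (3) then gives $2nP\to\rho$.

*Densities.* Equation (9) for one block and Jensen's inequality give $\mathbb EY_D\le CK^{d-1}$. A cell in a pure link has total filling within $6\epsilon$ of $2\theta+\rho$, and imbalance within $6\epsilon$ of $\pm\rho$. Since $N_x\le N_x^2$, the fillings of the other cells add up to at most $CY_D$. By translation invariance,
$$\big|\langle\hat N\rangle/L^d-2\theta-\rho\big|\le6\epsilon+C/K,\qquad\langle\hat S\rangle/L^d\le\rho+6\epsilon+C/K .$$
The first bound holds also for neighboring values of $\nu$, so convexity gives the first limit in Eq. (13). The second bound at $h=U^2$ gives $\limsup m_*\le\rho$. It remains to bound $m_*$ from below, and from now on $h=0$.

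*Ownership of cells.* Let $m_b(\mathcal C)=\overline{[n_{\mathcal C}]}_b$. A cluster *owns* $b$ if it is the only cluster with $m_b\ge\rho-6\epsilon$. A link is *intact* if one cluster owns both of its cells, and *broken* otherwise.

Given $\eta$, a broken link is impure with probability at least $1/4$. To see this, suppose that a link is impure with probability less than $1/4$, and consider the imbalance $\Sigma_b=\sum_{\mathcal C}\sigma_{\mathcal C}m_b(\mathcal C)$. For each cluster, some coloring is pure both before and after that cluster is flipped. The cluster is therefore either light in both cells, $m_b\le6\epsilon$, or heavy in both, $m_b\ge\rho-6\epsilon$.

If two clusters were heavy, their four colorings would spread $\Sigma_b$ over a range of at least $4(\rho-6\epsilon)>2\rho+12\epsilon$. At least one coloring in four would then be impure. If none were heavy, the conditional mean of $\cos(\pi\Sigma_b/\rho)$ would be $\prod_{\mathcal C}\cos[\pi m_b(\mathcal C)/\rho]\ge0$. But this cosine is at most $-1/2$ on pure colorings, so its mean is at most $1/4-3/8<0$. Hence exactly one cluster is heavy, and the link is intact.

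Define $X_D(\eta)$ like $Y_D$, with broken links in place of impure ones. We have shown that $\mathbb E(Y_D|\eta)\ge X_D/4$. By Jensen's inequality, Eq. (9) holds with $X_D/4$ in place of $Y_D$. Thus, for a sufficiently large constant $A$ and every separated family,
$$\Pr\big(X_D>AK^{d-1}\text{ for all }D\in\mathcal F\big)\le e^{-M|\mathcal F|}.\tag{14}$$

*Domains in a block.* Consider a configuration with $X_D\le AK^{d-1}$. The intact links divide $D$ into connected *domains*. Every domain with more than one cell has a single owner.

The isoperimetric inequality in a cube states that a set of $k\le K^d/2$ cells has at least $ck^{1-1/d}$ boundary links inside $D$ [18]. Domains with fewer than $aK^d$ cells therefore contain at most $CAa^{1/d}K^d$ cells altogether. We fix $a<1/2$ so that this is at most $\epsilon K^d/2$, and call the other domains *large*. There are at most $1/a$ of them.

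By the same inequality and Menger's theorem, two large domains are joined by $cK^{d-1}$ paths with no common link. Discard the paths with more than $r$ broken links. Discard also those that pass within sup-distance $r+1$ of a cell of $D'$ with $E_b>R$. Each cell lies on at most $2d$ paths. The bound on $X_D$ thus lets us fix $r$, and then $R$, so that at least half of the paths remain.

A *gap* is a maximal run of broken links on a remaining path. Both of its end cells have owners, and we consider only gaps whose two owners differ. The box $\Gamma$ of a gap is the smallest box containing its end cells, enlarged by one layer. It lies in $D'$, and Eq. (10) applies to it with $f,f'$ the occupations of the two owners.

*Joining the domains.* We use the sprinkling idea of percolation theory [19], with probes as the added connections. Fix a separated family $\mathcal F$. Obtain $\eta_0$ from $\eta$ by deleting, with their bonds, all probes that stay within a cube $D'$, $D\in\mathcal F$. Only these probes are considered below.

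Their total $\mathsf m$-measure is at most $CK^d|\mathcal F|$, since $\beta\mu j_0\le C$ and $g_{j_0\beta}(0,0)\le C\xi^{-d}$. The insertion bound gives, for every event $\mathcal A$,
$$\Pr(\eta_0\in\mathcal A)\le e^{CK^d|\mathcal F|}\Pr(\eta\in\mathcal A).\tag{15}$$

Now condition on $\eta_0$. Let $\Pr'$ be the conditional law with the mutual interaction factor $e^{-W}$ of the probes removed. Given also the colors in $\eta_0$, the probes of each color then form a Poisson process of intensity at most $\mathsf m$. Their mean density is at most $Cj_0\xi^{-d}\le C/M$, and their mean total duration is at most $C\xi^2K^d|\mathcal F|$. Hence $\mathbb E'W\le CK^d|\mathcal F|/M\le|\mathcal F|$. Since $W\ge0$, Jensen's inequality gives
$$\Pr(\,\cdot\,|\eta_0)\le e^{|\mathcal F|}\,{\Pr}'(\,\cdot\,)\tag{16}$$
for events that do not involve bonds between two probes.

After the colors are summed, $\Pr'$ is a Poisson process reweighted by 2 to the power of the number of resulting clusters. A probe bonded to exactly the set $\mathcal B$ of clusters of $\eta_0$ has the Poisson intensity
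$$\mathsf m(d\omega)\,e^{-UI(\omega)-U_{12}I(\omega,\eta_0)}\prod_{\mathcal C\in\mathcal B}\big(e^{\gamma I(\omega,\mathcal C)}-1\big).$$

Take a subfamily $\mathcal F'$ of blocks with $X_D(\eta_0)\le AK^{d-1}$, and choose two large domains of $\eta_0$ in each. A probe *bridges* a gap if it lies in the box of the gap and is bonded to exactly its two owners. A probe bridges a bounded number of gaps, and we assign it to one of these uniformly at random. By Eq. (10), the probes assigned to a given gap have total intensity $\lambda\ge c$.

Adding any number of these probes lowers the number of clusters by at most one. Whatever the other probes are, at least one is therefore present with probability at least
$$\frac{(e^\lambda-1)/2}{1+(e^\lambda-1)/2}=\tanh\frac\lambda2 .$$
These events thus dominate independent trials with a fixed success probability. Each pair of domains has $cK^{d-1}$ paths with at most $r$ gaps each, and bridging all gaps of one path joins the two owners. With Eq. (16), the conditional probability that none of the chosen pairs is joined is at most
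$$\exp\big(|\mathcal F|-cK^{d-1}|\mathcal F'|\big).\tag{17}$$

*Long-range order.* Call a block *good* if one cluster of $\eta$ owns at least $(1-\epsilon)K^d$ of its cells. A block of $\mathcal F$ can be bad only if one of the following holds:

1. $X_D(\eta)>AK^{d-1}$.
2. $X_D(\eta_0)>AK^{d-1}$.
3. $X_D(\eta_0)\le AK^{d-1}$, but the owners of two large domains of $\eta_0$ are not joined in $\eta$.

Indeed, otherwise one cluster of $\eta$ has $m_b\ge\rho-6\epsilon$ in at least $(1-\epsilon/2)K^d$ cells. It owns each of these cells that belongs to an intact link of $\eta$, and at most $2AK^{d-1}\le\epsilon K^d/2$ cells belong to no such link.

If all blocks of $\mathcal F$ are bad, one alternative holds for at least a third of them. By Eqs. (14), (15) and (17), this has probability at most
$$2^{|\mathcal F|}\Big[2e^{(CK^d-M/3)|\mathcal F|}+\big(a^{-2}e^{1-cK^{d-1}/3}\big)^{|\mathcal F|}\Big].$$

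We now place blocks on a grid with a spacing of $K/2$ cells. Neighboring blocks share half of their cells, so neighboring good blocks have the same owning cluster. Every set of $k$ blocks contains a separated family of at least $4^{-d}k$ blocks. All $k$ are therefore bad with probability at most $\zeta^k$, where $\zeta$ is arbitrarily small for large $K$ and then small $U$.

The last step is the Peierls argument. If two sites of a cubic grid are not joined by a good path, there is a set of bad sites that is connected through nearest or diagonal neighbors and that separates them or contains one of them [20]. Such a set of size $k$ lies within distance $Ck$ of one of the two sites, so there are at most $C^k$ candidates. Any two blocks are thus good, with the same owner, with probability at least $1-C\zeta$, uniformly in $L$.

Summing over pairs of blocks in a tiling of the lattice gives
$$\langle\hat S^2\rangle=\mathbb E\sum_{\mathcal C}|\mathcal C|^2\ge(1-C\zeta)(1-\epsilon)^2(\rho-6\epsilon)^2L^{2d}.$$
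The exponential Chebyshev inequality gives Griffiths' bound $m_*^2\ge\limsup_L\langle\hat S^2\rangle/L^{2d}$ [21]. Letting $\zeta$ and then $\epsilon$ tend to zero, we obtain $\liminf m_*\ge\rho$. This proves Eq. (13) and the theorem.

### C. Comparison with the mean-field estimate

For the uniform mixture, the right side of Eq. (1) is at most $2nU_{12}$. The true $k_BT_{\rm ch}$ exceeds this by a factor of order $J/[U\ln(J/U)]$ in two dimensions, and of order $J/U$ in higher dimensions. Its leading term increases with $J$ and does not depend on $U_{12}/U$. In contrast, Ref. [2] reports a decrease with $J$ and an increase with $U_{12}$. The theorem does not test those computations, which concern small trapped clouds of unequal species. It does show that Eq. (1) is not a general law.

The miscibility measure of Ref. [2] is the overlap $\Lambda=(\int n_1n_2)^2/(\int n_1^2\int n_2^2)$. When the two coexisting phases fill equal volumes side by side,
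$$\Lambda=\left(\frac{1-P^2}{1+P^2}\right)^2 .$$
The theorem thus gives the limiting overlap at every fixed $T/T_*\ne1$. The limiting curve rises continuously from 0 to 1.

In three dimensions, $P=1-\theta/n$ confirms to leading order the Hartree-Fock picture of a saturated thermal minority [5,6,9]. In two dimensions, $T_*$ is the leading term of the predicted superfluid transition temperature of one species [22]. There the mixture has true long-range order in its composition, although neither species can condense at $T>0$.

## IV. Conclusions

We have determined the demixing temperature of the symmetric two-species Bose-Hubbard model to leading order at weak coupling, for every filling, every ratio $U_{12}/U>1$ and every dimension $d\ge2$. The transition is set by quantum degeneracy: the mixture separates once the filling exceeds what the thermal cloud can hold. The proof uses the equivalence of the two species, through Eq. (7), and does not cover unequal mixtures or finite traps. It also leaves open the order of the transition and the corrections to $T_{\rm ch}$, which in two dimensions may vanish only logarithmically.

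## Appendix

Parts A and B prove Eq. (9), and part C proves Eq. (10).

### A. Transfer to a small periodic system

For a configuration of occupation numbers, define
$$d_\ell=\min_\pm\max_{k,\,b\in\ell}|[n_k]_b-v_k^\pm|,\qquad y_\ell=\min\{1,(d_\ell/\epsilon-1)_+\}.$$
With $s=U\xi^{1/4}$ and $\delta\le1/8$, put
$$\hat F_D=\delta U\xi^d\Big\{\sum_{\ell\subset D}y_\ell+\sum_{b\subset D'}([N^2]_b-C_0)_+\Big\}+(e^s-1)\sum_k{\sum_{\langle xy\rangle}}'(\hat a^\dagger_{kx}\hat a_{ky}+{\rm H.c.}).$$
The primed sum runs over lattice edges that join different cells of $D'$. Subtracting $\hat F_D$ from $\hat H$ multiplies the loop weight by the exponential of the time integral of the diagonal part, and by $e^s$ for each jump along a primed edge.

This factor is at least $e^{\delta MY_D}$. The terms with $E_b$ are covered by convexity. For an impure link, either $y_\ell=1$ at all times, or at least $\epsilon\xi^d$ jumps cross the boundary of one of its cells. Each jump is counted for at most $4d$ links, and $s\epsilon\xi^d\ge4d\delta M$ for small $U$.

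By iteration over the blocks, it suffices to prove
$$\ln\frac{Z(\hat H-\hat G-\hat F_D)}{Z(\hat H-\hat G)}\le CK^{d-1}M,\tag{A1}$$
where $\hat G$ is any sum of the operators $\hat F$ of other blocks of $\mathcal F$. This bound plays the role that chessboard estimates [23] play in reflection-positive models.

Let $\varrho$ be the Gibbs state of $\hat H'=\hat H-\hat G-\hat F_D$, and let $u_x=\langle N_x\rangle_\varrho$. We first need a crude bound on $u_x$. For $\hat a=\hat a_{kx}$, the spectral representation and $e^{-y}\ge1-y$ give the standard inequality $\langle\hat a^\dagger[\hat a,\hat H']\rangle\le T\langle[\hat a,\hat a^\dagger]\rangle=T$.

Choose $(k,x)$ to maximize $u=\langle n_{kx}\rangle$. The hopping terms contribute at least $-Cu$ by the Cauchy-Schwarz inequality. Removing a particle at $(k,x)$ lowers the diagonal part of $\hat H'$ by at least $Un_{kx}/2-CU$. Hence $Uu^2/2\le Cu+T$, and
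$$u_x\le C/U\quad\text{for all }x.\tag{A2}$$

Let $\mathbb T$ be a periodic copy of $D''$, with operators $\hat c_{kx}$ and Hamiltonian $\hat H_{\mathbb T}$ of the form (2). Let $\varrho'$ be a trial state on $\mathbb T$ with densities at most $C$, and let $\Omega$ be its energy minus $T$ times its entropy. To $\varrho\otimes\varrho'$ we apply the unitary beam splitter
$$\hat a_{kx}\to\hat a_{kx}\cos\varphi_x+\hat c_{kx}\sin\varphi_x,\qquad\hat c_{kx}\to\hat c_{kx}\cos\varphi_x-\hat a_{kx}\sin\varphi_x ,$$
$$\varphi_x=\frac\pi2\cos^2\frac{\pi\,{\rm dist}_\infty(x,D')}{2\xi},\qquad x\in D''.$$
This is a variant of Fock-space localization [24], with a thermal state in place of the vacuum. It preserves the entropy and $\hat G$, and it exchanges the two copies of $\hat F_D$. By the Gibbs variational principle for $(\hat H-\hat G)+(\hat H_{\mathbb T}-\hat F_D)$, the left side of Eq. (A1) is at most
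$$\ln Z(\hat H_{\mathbb T}-\hat F_D)+\beta\Omega+\beta\Delta,\tag{A3}$$
where $\Delta$ is the change in the mean of $\hat H+\hat H_{\mathbb T}$.

To bound $\Delta$, note that $\varrho$ conserves both particle numbers. Terms with unequal numbers of $\hat a_k^\dagger$ and $\hat a_k$ therefore have zero mean. The mean hopping on an edge is multiplied by $\cos(\varphi_x-\varphi_y)$. Edges present in only one of the two lattices are unaffected, because $\varphi=0$ on the outermost sites of $D''$.

Put $t_x=\sin\varphi_x\cos\varphi_x$, and let $u_k,u_k'$ be the species densities of the two states at $x$. The mean interaction at $x$ changes by
$$2Ut_x^2\Big\{2\sum_ku_ku_k'+\kappa(u_1u_2'+u_2u_1')-\langle Q_x\rangle_\varrho-\langle Q_x\rangle_{\varrho'}\Big\}\le Ut_x^2(Cu_x-u_x^2),$$
since $Q_x\ge N_x(N_x-1)/2\ge0$. Our choice of angle gives $(\varphi_x-\varphi_y)^2\le CUt_x+CU^2$ for neighboring sites. The total change per site is therefore at most
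$$C(Ut_x+U^2)(u_x+1)-Ut_x^2u_x^2\le CU,$$
where we maximized over $t_xu_x$ and used Eq. (A2).

Only $CK^{d-1}\xi^d$ sites contribute, so $\beta\Delta\le CK^{d-1}M$. It remains to choose $\varrho'$ such that
$$\ln Z(\hat H_{\mathbb T}-\hat F_D)+\beta\Omega\le M.\tag{A4}$$

### B. Estimate in the small system

Let $\hat H_0$ be the kinetic energy on $\mathbb T$ plus $aU\hat N$, where $a>0$ is now a small number depending on $K$. Its Gibbs state is a Gaussian mixture of coherent states [25]. The occupations $n_{kx}$ are thus independent Poisson variables with means $|\psi_{kx}|^2$, given two independent complex Gaussian fields $\psi_k$. These fields have mode variances $1/(e^{\beta(e_q+aU)}-1)\le1/(\beta e_q)$. We write $\mathbb E_0$ for this average.

The site variance tends to $\theta$ by Eq. (6). Indeed, periodization changes $g_t(0,0)$ by $O(\xi^{-d})$, and hence changes the density by $O(1/aM)$.

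For a function $f(n_1,n_2)$ and $\phi\in\mathbb C^2$, let $\tilde f(\phi)$ be its mean when $n_k$ is Poisson with mean $|\phi_k+z_k|^2$, where the $z_k$ are independent complex Gaussians of variance $\theta$. With $r_k=|\phi_k|^2$, the means of $n_k$ and $n_k(n_k-1)$ are $r_k+\theta$ and $r_k^2+4r_k\theta+2\theta^2$. For $w=Q-\nu N$ this gives
$$\tilde w=w_*+V,\qquad V=\tfrac12(r_1+r_2-\rho)^2+(\kappa-1)r_1r_2,$$
with $w_*=(2+\kappa)\theta^2-2\nu\theta-\rho^2/2$. The zeros of $V$ have exactly the mean fillings $v^\pm$.

For $\varrho'$ we take the Gibbs state of $\hat H_0$ with the first field displaced by the constant $\sqrt\rho$. The displacement changes neither the kinetic energy nor the entropy, so
$$\beta\Omega\le-\ln Z(\hat H_0)+\beta U|\mathbb T|w_*+o(M).\tag{A5}$$

For the upper bound, put $\Phi=\sum_{\ell\subset\mathbb T}\Phi_\ell$, where
$$\Phi_\ell=\frac1{2d}\sum_{b\in\ell}\big\{[w-w_*]_b-\delta([N^2]_b-C_0)_+\big\}-\delta y_\ell .$$
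Choose $C_1>0$ with $w-w_*\ge N^2/4-C_1$, and set $C_0=16C_1+2d$. Then $\Phi\ge\frac18\sum_b[N^2]_b-CK^d$. Moreover, $\Phi_\ell\ge0$ whenever a cell of $\ell$ has $[N^2]_b>C_0$.

By the Cauchy-Schwarz inequality, the hopping part of $\hat F_D$ is at most $CU\xi^{d-1/4}\sum_b[N^2]_b^{1/2}$. For small $a$ and then small $U$, we obtain
$$\hat H_{\mathbb T}-\hat F_D-\hat H_0-U|\mathbb T|w_*\ge U\xi^d\Big\{\Phi-2a\sum_b(1+[N^2]_b)\Big\}\ge-U\xi^d\big(\Phi_-+\tfrac14\big).$$
By the Golden-Thompson inequality and Eq. (A5), the bound (A4) follows once we show that
$$\mathbb E_0\,e^{M\Phi_-}\le e^{M/2}.\tag{A6}$$

*Concentration.* Let $\phi$ be the part of $\psi$ with $|q|\le q_0/\xi$. For bounded $f$ and any $\iota,B>0$, we can choose $q_0$ such that, for small $U$,
$${\Pr}_0\big(|[f]_b-[\tilde f(\phi)]_b|>\iota\big)\le e^{-BM}.\tag{A7}$$

To prove this, first condition on $\psi$. By Hoeffding's inequality [26], $[f]_b$ differs from its Poisson mean by more than $\iota/3$ with probability at most $2\exp(-c\iota^2\xi^d/\|f\|_\infty^2)$, and $\xi^d\gg M$.

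The mean of $f$ under a Poisson law of mean $y^2$ has a $y$-derivative of at most $2\|f\|_\infty$ in modulus. The Poisson mean of $[f]_b$ therefore has Lipschitz constant $C\|f\|_\infty\xi^{-d/2}$ in the Euclidean norm of $\psi$. The field $\psi-\phi$ is independent of $\phi$, and its covariance has norm at most $C\xi^2/(\beta q_0^2)$. Given $\phi$, Gaussian concentration [26] bounds the probability of a deviation $\iota/3$ by $2\exp(-c\iota^2q_0^2M/\|f\|_\infty^2)$.

Finally, $\phi$ contains a bounded number of modes, each contributing $O(1/aM)$ to the site variance. The site variance of $\psi-\phi$ thus tends to $\theta$, and the conditional mean is $[\tilde f(\phi)]_b+o(1)$, uniformly in $\phi$. This proves Eq. (A7).

*Truncation.* Set $\iota=\min\{\epsilon/4,\,1/[4d(K+4)^d]\}$, and let $V_1=\min(V,1)$, which is a Lipschitz function. We apply Eq. (A7) in every cell to
$$f_0=\min(w,R_0),\qquad f_k=\min(n_k,R_1),\quad k=1,2.$$
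Here $R_0$ is so large that $\tilde f_0\ge w_*+V_1-\iota$ everywhere. This is possible because $\tilde f_0$ increases to $\tilde w$ locally uniformly as $R_0\to\infty$, and tends to $R_0$ as $|\phi|\to\infty$.

The level $R_1$ is independent of $K$. We choose it so that $C_0/R_1\le\epsilon/4$, and so that $\tilde f_k$ is within $\epsilon/4$ of $v_k^\pm$ at the corresponding zeros of $V$.

Since $\Phi_-\le CK^d$, the exceptional events in Eq. (A7) contribute at most 1 to Eq. (A6) when $B$ is large. Outside these events, consider a link with $[N^2]_b\le C_0$ in both cells. Then $[w-w_*]_b\ge[V_1(\phi)]_b-2\iota$ and $[n_k-f_k]_b\le\epsilon/4$.

*Cost of a defect.* Define
$$G_\ell=\xi^{2-d}\sum_{\langle xy\rangle\subset\ell}|\phi_x-\phi_y|^2,\qquad\mathcal E_\ell=G_\ell+\sum_{b\in\ell}[V_1(\phi)]_b .$$
By the Poincaré inequality, the mean-square distance of $\phi$ from its average over the link is at most $C\mathcal E_\ell$. Hence $V_1$ at this average is at most $\mathcal E_\ell+C\sqrt{\mathcal E_\ell}$. If $\mathcal E_\ell$ is small, $\phi$ is therefore close in mean square to a single zero $\phi_*$ of $V$ on both cells.

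The $\tilde f_k$ are Lipschitz. So there is a $\delta'>0$, independent of $K$, such that $\mathcal E_\ell\le\delta'$ implies $|[\tilde f_k(\phi)]_b-\tilde f_k(\phi_*)|\le\epsilon/4$. Adding the four errors gives $d_\ell\le\epsilon$, that is, $y_\ell=0$. Since $y_\ell\le1$, we conclude that $y_\ell\le\mathcal E_\ell/\delta'$.

We now fix $\delta=\min\{1/8,\delta'/(8d)\}$. Outside the exceptional events, every link has $\Phi_\ell\ge-\iota-G_\ell/(8d)$. Each lattice edge lies in at most $2d$ links, and $M\xi^{2-d}\le2\beta$. Therefore
$$M\Phi_-\le\frac M4+\frac\beta2\sum_qe_q|\phi_q|^2 .$$
Each of the boundedly many modes contributes a factor of at most 2 to the mean of the exponential. This proves Eq. (A6), and with it Eq. (9).

### C. Weight of the probes

Restrict $f$ to $b$, $f'$ to $b'$, and $N$ to $\Gamma$. The integrals of these functions and of their squares are at most $C\beta\xi^d$. In this part, constants may also depend on $r$ and $R$. Put $t_0=j_0\beta$, so that $\xi^2\le t_0\le2\xi^2$.

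We use the factor $I(\omega,f)$ to start the loop at a point $z$ with weight $f(z)\,dz$, which cancels the factor $1/j$ in $\mathsf m$. In $I(\omega,f')$ we keep only the points $z'$ reached after a time $t\in[t_0,2t_0)$. We also drop $e^{\beta\mu j}\ge1$. The left side of Eq. (10) is then at least
$$\gamma^2\int e^{-W}d\Pi,\qquad W=UI(\omega)+U_{12}I(\omega,N).$$
The measure $\Pi$ has two pinned points, with weight $f(z)f'(z')\,dz\,dz'$, joined by two bridges in $\Gamma$. Both bridges have durations in $[t_0,3t_0]$, and there are $j_0^2$ choices of durations for each $(z,z')$.

The pinned points are at distance at least $\xi$ from the complement of $\Gamma$. By the local limit theorem for the killed walk, each bridge has mass at least $c\xi^{-d}$. The total mass is thus
$$|\Pi|\ge c\,j_0^2\,\xi^{-2d}(\beta\xi^d)^2=c\,t_0^2 .$$

For the upper bounds we drop the confinement to $\Gamma$. In $I(\omega,N)$, a third time splits one of the bridges. Its longer piece and the other bridge are each bounded by $C\xi^{-d}$. The remaining kernel pairs $N$ with $f$ or $f'$. It is a contraction in $L^2(dz)$, so this pairing is at most $C\beta\xi^d$. The other pinned point gives a factor $C\beta\xi^d$, and the third time a factor $Ct_0$. Hence $\int I(\omega,N)\,d\Pi\le Ct_0^3$.

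For the self-interaction we use, with times taken cyclically,
$$I(\omega)=\frac12\sum_{i=1}^{j-1}\int_0^{j\beta}\mathbf 1[\omega(u)=\omega(u')]\,du,\qquad u'=u+i\beta .$$
The times $0,t,u,u'$ cut the loop into four pieces. We bound the longest piece of each bridge by $C\xi^{-d}$, and sum the other two kernels over the common position at $u$ and $u'$.

If one of these two pieces runs from $u$ to $u'$, the sum equals its return probability. Otherwise the two kernels combine by the semigroup property. In either case the sum is at most $g_{t'}(0,0)$, where $t'$ is the cyclic distance from $u'$ to $\{0,t,u\}$. Moreover,
$$\sum_ig_{t'}(0,0)\le6\sum_{i=0}^{4j_0}g_{i\beta}(0,0)\le C .$$
For $d=2$, the last step uses $\ln j_0\le C\beta$. Hence $\int I(\omega)\,d\Pi\le Ct_0^3$.

Together these bounds give $\int W\,d\Pi\le CUt_0^3\le C|\Pi|$. Jensen's inequality yields $\gamma^2\int e^{-W}d\Pi\ge c\,\gamma^2t_0^2\ge c\,(\kappa-1)^2$, which is Eq. (10).
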